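\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{problem}{Problem}[section]
\newtheorem{theo}[problem]{Theorem}
\newtheorem{conj}[problem]{Conjecture}
\newtheorem{defin}[problem]{Definition}
\newtheorem{prop}[problem]{Proposition}
\newtheorem{lema}[problem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\pf}{\medskip\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Partitions of Masses by Regular Simplicial Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Vre\'cica and \v Zivaljevi\'c from 1992 asserts that
any $k+1$ masses in $\R^d$ admit an {\em equipartition} by the
wedge-like cones over the facets of a regular simplex of dimension
$n=d-k$. For $n=1$ this is the ham sandwich theorem, and it is also
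known for $n=2$. We show that it is false for every $n\geq 3$ and all
sufficiently large $d$. It remains false if the number of masses is
lowered by any constant and the simplex is allowed any bounded
distortion. The problem is linked with the existence of an
$S_{n+1}$-equivariant field of quadratic forms which is nowhere round.
The obstruction is a stable cohomotopy Euler class, which we show to
vanish for $n\geq 3$ by restricting it to the Sylow subgroups. The
resulting equivariant map is converted into masses by a combinatorial
construction in which each mass, concentrated near one or two points,
acts as a gate of a circuit.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Fan Equipartition Problem}

\begin{defin}
\label{def:fan}
Let $\Delta\subset\R^d$ be an $n$-dimensional simplex and $o$ a point
of its relative interior. The cones with apex $o$ over the facets of
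$\Delta$ dissect the affine hull of $\Delta$. Their preimages
$D_1,\ldots,D_{n+1}$ under the orthogonal projection of $\R^d$ onto
this hull form a {\em simplicial fan of codimension $n$}. The fan is
{\em regular} if $\Delta$ is a regular simplex with center $o$. It is
an {\em equipartition} of a family of continuous mass distributions if
\[
\mu(D_g)=\frac{1}{n+1}\,\mu(\R^d)
\]
for every $g$ and every member $\mu$ of the family.
\end{defin}

\begin{conj}[Vre\'cica and \v Zivaljevi\'c \cite{VZ}, see also \cite{Ziv}]
\label{conj}
The following statement holds for all $0\leq k\leq d-1$.

\smallskip\noindent
$B(d,k)$: Any $k+1$ continuous mass distributions in $\R^d$ admit an
equipartition by a regular simplicial fan of codimension $d-k$.
\end{conj}

The conjecture is known to hold in codimensions one and two. Our main
result is that it fails in all the others.

\begin{theo}
\label{thm:main}
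For every $n\geq 3$ the statement $B(d,d-n)$ is false for all
sufficiently large $d$. Consequently, $B(d,d-n)$ holds for all
$d\geq n$ if and only if $n\leq 2$.
\end{theo}

One could hope to save the conjecture by giving up a few masses, or by
admitting fans which are not too far from regular. In order to rule out
both possibilities we describe fans by affine maps. Throughout the
paper $r:=n+1$ and
\[
W:=\Big\{a\in\R^r \;\Big|\; \sum_{g=1}^r a(g)=0\Big\},\qquad
C_g:=\{a\in W\mid a(g)\geq a(f)\mbox{ for all }f\}.
\]
Let $w_g\in W$ be the orthogonal projection of the basis vector
$e_g\in\R^r$. Then $a=\sum_g a(g)w_g$ for each $a\in W$, and $C_g$ is
the cone spanned by the vectors $-w_f$, $f\neq g$. So the $C_g$ are the
cones over the facets of a regular simplex, and the simplicial fans of
codimension $n$ are exactly the families
\begin{equation}
\label{eq:fan}
D_g=L^{-1}(C_g),\qquad g=1,\ldots,r,
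\end{equation}
where $L:\R^d\to W$ is a surjective affine map. The fan determines $L$
up to a positive factor.

\begin{defin}
Let $L_0$ be the linear part of $L$ and let $T:=L_0L_0^{\ast}$, a
positive definite operator on $W$. The {\em thickness} of the fan
{\rm(\ref{eq:fan})} is $\lmin(T)/\tr T$, where $\lmin$ denotes the least
eigenvalue.
\end{defin}

The thickness lies in $(0,1/n]$, and it equals $1/n$ precisely for
regular fans. Theorem~\ref{thm:main} follows from the case $c=n$,
$\kappa=1/n$ of the next result.

\begin{theo}
\label{thm:strong}
Let $n\geq 3$ and $c\geq 1$ be integers and let $0<\kappa\leq 1/n$. For
every sufficiently large $d$ there exist $d-c+1$ continuous mass
distributions in $\R^d$ which admit no equipartition by a simplicial
fan of codimension $n$ and thickness at least $\kappa$. Each of them is
a convex combination of the uniform distributions on at most two balls.
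\end{theo}

\subsection{History of the Problem}

The case $B(d,0)$ of a single mass goes back to Levi \cite{Levi}; see
the survey \cite{RS}. At the other end, $B(d,d-1)$ is the ham sandwich
theorem. The center transversal theorem of \v Zivaljevi\'c and
Vre\'cica \cite{ZV} and Dol'nikov \cite{Dol} provides, for any $k+1$
masses in $\R^d$, a $k$-flat such that each halfspace containing it
carries at least the fraction $1/(d-k+1)$ of each mass.
Conjecture~\ref{conj} asks for an exact equipartition with the same
parameters. It was formulated in \cite{VZ}, where it was related to
Knaster's problem and to equivariant maps from Stiefel manifolds to
spheres, and where $B(d,d-2)$ was proved. It is listed as a conjecture
in the Handbook chapter \cite{Ziv}. To our knowledge no pair $(d,k)$
was known for which it fails.

There are positive results for related classes of partitions. Karasev
\cite{Kar} equipartitions one mass by fans with a $p$-torus of
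symmetries, and Simon \cite{Sim} treats several masses and regular
sectors. Karasev, Hubard and Aronov \cite{KHA} and Blagojevi\'c and
Ziegler \cite{BZ} equipartition $d$ masses in $\R^d$ by power diagrams
whose number of cells is a prime power. The cells of a power diagram
have the form (\ref{eq:fan}), with no restriction on the affine map
$L$. So when $r$ is a prime power, it is the restriction on the shape
of the fan which is responsible for Theorem~\ref{thm:strong}. Recent
counterexamples to other equipartition problems are due to Sober\'on
\cite{Sob} and Mart\'{\i}nez-Sandoval \cite{MS}.

Our proof uses three earlier ideas. \"Ozaydin \cite{Oza} proved the
vanishing of an $S_r$-equivariant obstruction by a transfer from the
Sylow subgroups. His theorem, which underlies the counterexamples to
the topological Tverberg conjecture \cite{MW}, \cite{Fri}, concerns the
representation $W$ and requires that $r$ is not a prime power. We apply
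the transfer to quadratic forms on $W$, where it works for all
$r\geq 4$. Fields of ellipsoids which are nowhere round were
constructed, in connection with Dvoretzky's theorem, by Burago, Ivanov
and Tabachnikov \cite{BIT}. Finally, measures have been used as gates
of a circuit in hardness proofs for consensus halving \cite{FG},
\cite{DFMS}.

\subsection{Mass Distributions}
\label{sec:masses}

By a continuous mass distribution we mean a Borel probability measure
with a density. Our examples are first built from finitely many atoms,
so we need a notion of equipartition which allows an atom to be shared.

\begin{defin}
A fan $D_1,\ldots,D_r$ is a {\em weak equipartition} of a probability
measure $\nu$ if $\nu=\nu_1+\cdots+\nu_r$, where $\nu_g$ is a
nonnegative measure of total mass $1/r$ supported in the closed set
$D_g$.
\end{defin}

\begin{lema}
\label{lem:smooth}
Suppose that a finite family of finitely supported probability measures
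has no common weak equipartition of thickness at least $\kappa>0$.
Spread each atom uniformly over the ball of radius $\varepsilon$ around
it. If $\varepsilon$ is small enough, the resulting masses have no
equipartition of thickness at least $\kappa$.
\end{lema}

\pf Otherwise there are such equipartitions for a sequence
$\varepsilon\to 0$. Normalize their affine maps by
$\tr L_0L_0^{\ast}=1$. All the masses are supported in a fixed ball of
radius $R$ about the origin, on which $|L(x)-L(0)|\leq R$. Each $D_g$
meets this ball, so each coordinate of $L(0)$ is within $2R$ of the
largest one. Since $L(0)\in W$, it is bounded. Hence a subsequence of
the maps converges to a map $L'$, which defines a fan of thickness at
least $\kappa$. Along a further subsequence the restriction of each
mass to $D_g$ converges weakly to a measure of total mass $1/r$
supported in $(L')^{-1}(C_g)$. These limits show that $L'$ is a weak
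equipartition of the original family. \epf

\section{Proof Technique}
\label{sec:technique}

The tools of the proof are of two kinds. Those in
Section~\ref{sec:maps} are topological, while those in
Sections~\ref{sec:atoms} and \ref{sec:circuits} are elementary and can
be read independently. From now on $r=n+1\geq 4$.

\subsection{The General Scheme of the Proof}

\begin{enumerate}
\item
A linear map $L:\R^d\to W$ is a list of $d$ vectors in $W$, its values
on a basis. Each mass imposes one $W$-valued equation on this list. We
want $d-c$ equations with no thick solution. One more mass is spent on
making $L$ linear.

\item
We first solve a flexible version of the problem, with $2c$ unknown
vectors and $c$ equations. The equations and the operator
$LL^{\ast}$ are replaced by continuous equivariant functions of the
unknowns. This is a question about sections of a vector bundle.

\item
The obstruction vanishes for each Sylow subgroup of $S_r$, hence it
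vanishes for $S_r$.

\item
A mass with two atoms forces a new vector to be a certain piecewise
linear function of the old ones. It adds one unknown and one equation,
so the difference $c$ is preserved however many such masses are used.

\item
Compositions of these functions produce equivariant bump functions.
With their help the solution found in Steps 2 and 3 is imitated by
actual masses.
\end{enumerate}

\subsection{Equivariant Maps}
\label{sec:maps}

\subsubsection{The configuration space}

The group $G:=S_r$ acts on $W$ by $\pi w_g=w_{\pi(g)}$, and on symmetric
operators on $W$ by conjugation. Let $V$ be the representation of $G$ on
the symmetric operators of trace zero. The traceless part of a
symmetric operator $T$ is denoted by $T^{\circ}\in V$. For $a\in W$ we
write $a\otimes a$ for the operator $v\mapsto\langle a,v\rangle a$.

Our configuration space is the unit sphere $X:=S(W^s)$, where $s\geq 1$.
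The {\em Gram operator} of $A=(a_1,\ldots,a_s)\in W^s$ is
\[
\Gamma(A):=\sum_{i=1}^s a_i\otimes a_i .
\]
It is positive semidefinite, it depends equivariantly on $A$, and its
trace is $1$ for $A\in X$. We call $A$ {\em free} if its stabilizer in
$G$ is trivial. This means that the $r$ points
$(a_1(g),\ldots,a_s(g))\in\R^s$ are distinct. Equivalently, the kernel
of $\Gamma(A)$ contains none of the {\em roots} $e_g-e_f$, $g\neq f$.

\subsubsection{The obstruction class}

Let $(B,B')$ be a finite CW pair and $\xi$ a real vector bundle over
$B$. We denote by $\omega^0(B,B';-\xi)$ the stable cohomotopy group, in
degree zero, of the relative Thom spectrum $(B,B')^{-\xi}$. We use the
following standard theorem about the stable cohomotopy Euler class; see
\cite[Part~II, \S4]{CJ} and \cite[\S2]{Cra}.

\begin{theo}
\label{thm:euler}
A nowhere zero section $\sigma$ of $\xi$ over $B'$ determines a class
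$e(\xi,\sigma)\in\omega^0(B,B';-\xi)$, natural with respect to
pullbacks. If $\sigma$ extends to a nowhere zero section over $B$, then
$e(\xi,\sigma)=0$. The converse holds provided that
$\dim B<2\,{\rm rank}\,\xi-2$.
\end{theo}

Geometrically, this is the normal bordism class of the zero set of a
generic extension of $\sigma$. We combine it with the transfer,
cf.\ \cite[Chapter~4]{Ada}.

\begin{prop}
\label{prop:transfer}
Suppose that $\dim B<2\,{\rm rank}\,\xi-2$. Suppose also that there are
finite coverings of $B$, whose degrees have greatest common divisor
$1$, such that on each of them the pullback of $\sigma$ has a nowhere
zero extension. Then $\sigma$ has a nowhere zero extension over $B$.
\end{prop}

\pf Let $\tau:(\widetilde B,\widetilde B')\to(B,B')$ be one of the
coverings and $q$ its degree. Embed $\widetilde B$ over $B$ in
$B\times\R^l$ for some $l$. The fiberwise Pontryagin--Thom collapse,
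smashed with the fiberwise one-point compactification of a bundle
complementary to $\xi$, gives the transfer
\[
t:(B,B')^{-\xi}\longrightarrow
(\widetilde B,\widetilde B')^{-\tau^{\ast}\xi}.
\]
The composition $\tau\circ t$ is induced by a fiberwise map of degree
$q$, so by the Thom isomorphism it acts on integral homology as
multiplication by $q$. The spectrum is finite, so by the
Atiyah--Hirzebruch spectral sequence $t^{\ast}\tau^{\ast}$ is an
automorphism of $\omega^0(B,B';-\xi)\otimes\mathbb{Z}[1/q]$. By
assumption $\tau^{\ast}e(\xi,\sigma)=0$. Therefore $e(\xi,\sigma)$ is
annihilated by a power of $q$. The degrees have no common prime factor,
so $e(\xi,\sigma)=0$ and Theorem~\ref{thm:euler} applies. \epf

\subsubsection{Sylow subgroups}

The next lemma is the place where $r\geq 4$ is essential.

\begin{lema}
\label{lem:sylow}
For each Sylow subgroup $P$ of $G$ there is a $P$-invariant subspace
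$U\subset W$, different from $0$ and $W$, which contains no root.
\end{lema}

\pf Let $P$ be a $p$-group. If $P$ has an orbit
$O\neq\{1,\ldots,r\}$, let $U$ be the line spanned by
$\sum_{g\in O}w_g$. This vector has no zero coordinate, while a root
has $r-2$ of them.

Otherwise $P$ is transitive and $r=p^{\alpha}$. If $\alpha\geq 2$, the
stabilizer of a point is properly contained in a subgroup of index $p$
in $P$. Hence $P$ preserves a partition of $\{1,\ldots,r\}$ into $p$
blocks of size at least $2$. Let $U$ consist of the vectors of $W$ which
are constant on each block. It has dimension $p-1<n$. It contains no
root, since a root takes the value $1$ only once.

If $\alpha=1$, then $r=p\geq 5$ and we may identify $P$ with
$\mathbb{Z}/p$ acting on itself by translations. Let $U$ be the plane
of all vectors $g\mapsto{\rm Re}\,(z\zeta^g)$, where $z\in\mathbb{C}$
and $\zeta$ is a fixed primitive $p$-th root of unity. A nonzero vector
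of $U$ has at most two zero coordinates, while a root has
$p-2\geq 3$. \epf

\subsection{Masses with Two Atoms}
\label{sec:atoms}

We write $t_+:=\max(t,0)$.

\begin{defin}
A {\em spike} is a vector $h\,w_g\in W$ with $h\geq 0$, and $h$ is its
{\em height}. The {\em gap map} $\gamma:W\to W$ is defined by
\[
\gamma(a):=\sum_{g=1}^r\Big(a(g)-\max_{f\neq g}a(f)\Big)_+\,w_g .
\]
\end{defin}

At most one term of the sum is nonzero. So $\gamma(a)$ is a spike,
located at the largest coordinate of $a$, and its height is the gap
between the two largest coordinates. The map $\gamma$ is continuous,
equivariant and positively homogeneous of degree one.

\begin{lema}
\label{lem:gate}
Consider the fan defined by an affine map $L$, and let $y,z\in\R^d$.
\begin{enumerate}
\item[(a)] If it is a weak equipartition of the Dirac measure
$\delta_z$, then $L(z)=0$.
\item[(b)] If it is a weak equipartition of
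$\frac{3}{2r}\,\delta_y+\big(1-\frac{3}{2r}\big)\delta_z$, then
\[
L(z)=-\gamma\big(L(y)-L(z)\big).
\]
\end{enumerate}
\end{lema}

\pf In (a) the point $z$ belongs to every $D_g$, so all coordinates of
$L(z)$ are equal. This also proves (b) if $y=z$.

Let $y\neq z$ and put $a:=L(y)-L(z)$. The mass of $y$ exceeds $1/r$, so
the largest coordinate of $L(y)$ is attained at least twice. The mass
of $z$ exceeds $(r-2)/r$, so the largest coordinate of $L(z)$ is
attained at least $r-1$ times. Thus $L(z)=-h\,w_g$ for some $g$ and
some $h\geq 0$. If $h=0$, then $a=L(y)$ and $\gamma(a)=0$. If $h>0$,
then $z\notin D_g$ and therefore $y\in D_g$. The largest coordinate of
$L(y)=a-h\,w_g$ is then attained both at $g$ and elsewhere. This says
that $a(g)-h=\max_{f\neq g}a(f)$, that is, $\gamma(a)=h\,w_g$. \epf

\subsection{Circuits}
\label{sec:circuits}

\begin{defin}
\label{def:circuit}
A {\em circuit} with $s$ inputs and $q$ gates is a sequence of maps
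$x_1,\ldots,x_{s+q}:W^s\to W$ such that $x_i(a_1,\ldots,a_s)=a_i$ for
$i\leq s$, and
\[
x_i=\gamma\circ \ell_i\qquad\mbox{for } s<i\leq s+q,
\]
where $\ell_i$ is a real linear combination of $x_1,\ldots,x_{i-1}$. A
map $W^s\to W$ is {\em computable} if it is a real linear combination
of the members of some circuit.
\end{defin}

Computable maps are continuous, equivariant and positively homogeneous
of degree one. Circuits can be concatenated, so finitely many
computable maps can always be obtained from a single circuit. In
particular the class of computable maps is closed under linear
combinations, under $\gamma$, and under substitution.

\begin{lema}
\label{lem:cut}
There is a computable map $H:W^2\to W$ such that
\begin{equation}
\label{eq:cut}
H(h\,w_g,\rho)=\Big(h-\max_f|\rho(f)-\rho(g)|\Big)_+\,w_g
\end{equation}
for every spike $h\,w_g$ and every $\rho\in W$. In particular
$H(h\,w_g,\rho)=(h-h')_+\,w_g$ if $\rho$ is a spike of height $h'$.
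\end{lema}

\pf Put $u\wedge u':=u-\gamma(u-u')$. Let $u=h\,w_g$ and
$u'=h'w_{g'}$ be spikes. Since $r\geq 3$, we have
$\gamma(u-u')=(h-h')_+w_g$ if $g=g'$, and $\gamma(u-u')=u$ if
$g\neq g'$. So $u\wedge u'$ equals $\min(h,h')\,w_g$ in the first case
and $0$ in the second. It follows that for every $a\in W$
\[
u\wedge\gamma(a)=
\min\Big(h,\;\big(a(g)-\max_{f\neq g}a(f)\big)_+\Big)\,w_g .
\]
For $a=u\pm\rho$ the difference in this formula is
$h-\max_{f\neq g}\big(\pm(\rho(f)-\rho(g))\big)$. Hence
\[
H(u,\rho):=\big(u\wedge\gamma(u+\rho)\big)\wedge\gamma(u-\rho)
\]
satisfies (\ref{eq:cut}). If $\rho$ is a spike, the maximum in
(\ref{eq:cut}) is its height, wherever it is located. \epf

The following proposition says that circuits can produce equivariant
bump functions with arbitrary values around any free orbit.

\begin{prop}
\label{prop:bump}
Let $A_0\in X$ be free and let $\varepsilon>0$. There exist a
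continuous function $\theta:X\to[0,\infty)$ with $\theta(A_0)=1$, and a
computable map $R[b]$ for each $b\in W$, such that the following holds
for every $A\in X$.
\begin{enumerate}
\item[(a)] If $\theta(A)=0$, then $R[b](A)=0$ for all $b$.
\item[(b)] If $\theta(A)>0$, there is $\pi\in G$ such that
$|A-\pi A_0|<\varepsilon$ and $R[b](A)=\theta(A)\,\pi b$ for all $b$.
\end{enumerate}
\end{prop}

\pf Write $A_0=(a_1^0,\ldots,a_s^0)$. We begin by constructing
computable maps $F_1,\ldots,F_r$, all of whose values are spikes, such
that $F_g(A_0)=w_g$.

As $A_0$ is free, there is a linear combination $v_1$ of the inputs
such that $v_1(A_0)$ has distinct coordinates. List their indices
$g_1,\ldots,g_r$ in decreasing order of the coordinates. Define
$v_{j+1}:=v_j-\lambda_j\,\gamma\circ v_j$ for $j<r$, where $\lambda_j$
is so large that the largest coordinate of $v_j(A_0)$ becomes strictly
the smallest coordinate of $v_{j+1}(A_0)$. The differences between the
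other coordinates do not change. By induction $v_j(A_0)$ has a unique
largest coordinate, at $g_j$. A positive multiple of $\gamma\circ v_j$
therefore serves as $F_{g_j}$. Let $h_g(A)$ be the height of $F_g(A)$.

Next consider the computable maps
\[
\rho_0:=\sum_g F_g,\qquad
\rho_i:=x_i-\sum_g a_i^0(g)\,F_g\quad(1\leq i\leq s).
\]
They vanish at $A_0$. We claim that each of their common zeros $A\in X$
lies in the orbit of $A_0$. Write $F_g(A)=h_g(A)\,w_{\pi(g)}$, where
$\pi$ is a map of $\{1,\ldots,r\}$ to itself. The equation
$\rho_0(A)=0$ says that all coordinates of $\sum_g h_g(A)e_{\pi(g)}$
have the same value $h$. If $h=0$, then all $F_g(A)$ vanish and the
other equations give $A=0$, which is impossible. So $h>0$, the map
$\pi$ is a permutation, and $h_g(A)=h$ for all $g$. The other equations
now give $A=h\,\pi A_0$, and $h=1$ because $|A|=1$.

By equivariance $F_g(\pi A_0)=w_{\pi(g)}$. A spike close to $w_f$ is a
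multiple of $w_f$. So after decreasing $\varepsilon$ we may assume that
for all $g$ and all $\pi\in G$
\begin{equation}
\label{eq:near}
|A-\pi A_0|<\varepsilon\quad\Longrightarrow\quad
F_g(A)=h_g(A)\,w_{\pi(g)},\quad \tfrac12<h_g(A)<2 .
\end{equation}
By the claim and by compactness there is $\lambda>0$ with the following
property. If $A\in X$ is at distance at least $\varepsilon$ from the
orbit of $A_0$, then one of the vectors $\lambda\rho_i(A)$ has two
coordinates which differ by at least $2\max_X h_1$. Define
\[
\Theta_{-1}:=F_1,\qquad
\Theta_i:=H(\Theta_{i-1},\lambda\rho_i)\quad(0\leq i\leq s),
\]
and let $\theta(A)$ be the height of the spike $\Theta_s(A)$. By
(\ref{eq:cut}) we have $\theta(A_0)=1$ and $\theta\leq h_1$, and
$\theta$ vanishes at distance $\varepsilon$ or more from the orbit.

Finally put $E_g:=4F_g-H(4F_g,\Theta_s)$. By Lemma~\ref{lem:cut},
$E_g(A)$ is the spike of height $\min(4h_g(A),\theta(A))$ in the
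direction of $F_g(A)$. It is zero if $\theta(A)=0$. If $\theta(A)>0$,
then (\ref{eq:near}) applies for some $\pi$ and gives
$E_g(A)=\theta(A)\,w_{\pi(g)}$ for all $g$. Thus
$R[b]:=\sum_g b(g)E_g$ has the required properties. \epf

\section{Results and Proofs}
\label{sec:results}

We fix $n$, $c$ and $\kappa$ as in Theorem~\ref{thm:strong}, and we
take $s:=2c$. Thus $X=S(W^{2c})$.

\subsection{The vanishing of the obstruction}

Proposition~\ref{prop:bump} gives us control only near free points. For
this reason we look for a map which agrees with the Gram operator near
all the other points.

\begin{prop}
\label{prop:map}
There exist a compact invariant set $N\subset X$ of free points and a
continuous, equivariant, nowhere zero map
\[
(Q,\Psi):X\longrightarrow V\oplus W^c
\]
such that for every $A\in X\setminus N$
\begin{equation}
\label{eq:outside}
Q(A)=\Gamma(A)^{\circ}\qquad\mbox{and}\qquad
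\lmin(\Gamma(A))<\kappa/2 .
\end{equation}
\end{prop}

\pf For each prime $p\leq r$ choose a Sylow $p$-subgroup $P_p$ of $G$
and a subspace $U_p$ as in Lemma~\ref{lem:sylow}. Let $\Pi_p$ be the
orthogonal projection of $W$ onto $U_p$. The set
\[
K_p:=\{A\in X\mid \Gamma(A)=\lambda I-\beta\,\Pi_p
\mbox{ for some }\lambda\in\R,\ \beta\geq 0\}
\]
is compact, being the preimage of a closed halfplane. For $A\in K_p$
the operator $\Gamma(A)$ has the eigenvalue $\lambda-\beta$ on $U_p$
and the eigenvalue $\lambda$ on $U_p^{\perp}$. Both subspaces are
nonzero, and $\Gamma(A)$ is positive semidefinite of trace $1$. Hence
\begin{equation}
\label{eq:beta}
0\leq\beta\leq\lambda\leq 1\qquad\mbox{and}\qquad\lambda>0 .
\end{equation}
In particular the kernel of $\Gamma(A)$ lies in $U_p$. So it contains
no root, and $A$ is free.

Let $K$ be the union of all the sets $K_p$, their translates by $G$,
and the set $\{A\in X\mid\lmin(\Gamma(A))\geq\kappa/2\}$. This is a
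compact invariant set of free points, and it contains all zeros of
$\Gamma^{\circ}$ on $X$. The smooth invariant function
\[
\chi(A):=\prod_{g<f}\;\sum_{i=1}^{s}\big(a_i(g)-a_i(f)\big)^2
\]
on $X$ is positive exactly at the free points. Choose a regular value
$\chi_0>0$ such that $\chi>\chi_0$ on $K$, and let
$N:=\{A\in X\mid\chi(A)\geq\chi_0\}$. Then $N$ is a compact free
$G$-manifold with boundary, and $K$ lies in its interior.

Let $B:=N/G$ and let $\xi$ be the bundle $N\times_G(V\oplus W^c)$ over
$B$. The map $(\Gamma^{\circ},0)$ defines a nowhere zero section
$\sigma$ of $\xi$ over $\partial B$. Since $\dim V\geq 5$, we have
\[
\dim B=2nc-1<2(\dim V+nc)-2=2\,{\rm rank}\,\xi-2 .
\]

Choose a continuous invariant function $\varphi:N\to[0,2]$ which equals
$2$ on $K$ and $0$ on $\partial N$. The map
\[
\sigma_p(A):=\Big(\big(\Gamma(A)+\varphi(A)\,\Pi_p\big)^{\circ},\,0\Big)
\]
is $P_p$-equivariant and agrees with $(\Gamma^{\circ},0)$ on
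$\partial N$. It has no zeros. Indeed, a zero $A$ would belong to $K_p$
with $\beta=\varphi(A)$, and then $\beta=2$, contrary to
(\ref{eq:beta}).

Thus the pullback of $\sigma$ to the covering $N/P_p$ of $B$ has a
nowhere zero extension. The degrees $[G:P_p]$ of these coverings have
greatest common divisor $1$. By Proposition~\ref{prop:transfer},
$\sigma$ has a nowhere zero extension over $B$. We regard it as an
equivariant map on $N$ and extend it to $X$ by $(\Gamma^{\circ},0)$.
Since $K\subset N$, the resulting map has no zeros and satisfies
(\ref{eq:outside}). \epf

\subsection{A circuit with no thick solution}

\begin{prop}
\label{prop:circuit}
There exist a circuit $x_1,\ldots,x_{s+q}$ with $s=2c$ inputs, linear
combinations $y_1,\ldots,y_m$ and $z_1,\ldots,z_c$ of its members, and
a number $\varepsilon>0$ with the following property. If $A\in W^s$ is
nonzero and $z_1(A)=\cdots=z_c(A)=0$, then the operator
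\begin{equation}
\label{eq:T}
T(A):=\sum_{j=1}^m y_j(A)\otimes y_j(A)+\varepsilon\,\Gamma(A)
+\varepsilon^2\sum_{i=s+1}^{s+q}x_i(A)\otimes x_i(A)
\end{equation}
satisfies $\lmin(T(A))<\kappa\,\tr T(A)$.
\end{prop}

\pf Take $N$, $Q$ and $\Psi=(\Psi_1,\ldots,\Psi_c)$ from
Proposition~\ref{prop:map} and put
\[
M(A):=Q(A)-\lmin(Q(A))\,I .
\]
The map $M$ is continuous and equivariant. Each $M(A)$ is positive
semidefinite and singular, and it is zero only if $Q(A)=0$. Hence
\[
\delta:=\min_{A\in X}\,\max\big(\tr M(A),\,|\Psi(A)|\big)>0 .
\]
Let $\eta:=\kappa\delta/4$, so that $\eta\leq\delta/2$. Choose
$\varepsilon_0>0$ such that for $A,A'\in X$ with
$|A-A'|<\varepsilon_0$ we have
\[
\|M(A)-M(A')\|_1\leq\eta\qquad\mbox{and}\qquad
|\Psi(A)-\Psi(A')|\leq\eta ,
\]
where $\|\cdot\|_1$ is the trace norm.

Apply Proposition~\ref{prop:bump}, with the radius $\varepsilon_0$, at
every point of $N$. By compactness there are finitely many points
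$A_\nu\in N$, with associated functions $\theta_\nu$ and maps
$R_\nu[b]$, such that
\[
S:=\sum_\nu\theta_\nu^2
\]
is bounded below on $N$ by a constant $S_0>0$. Write
$M(A_\nu)=\sum_{l=1}^n b_{\nu l}\otimes b_{\nu l}$ with
$b_{\nu l}\in W$. Let $y_1,\ldots,y_m$ be the list of all the maps
$R_\nu[b_{\nu l}]$, and let
\[
z_j:=\sum_\nu R_\nu[\Psi_j(A_\nu)]\qquad(1\leq j\leq c).
\]
Fix one circuit from which all these maps are obtained. Let $Y(A)$ be
the first sum in (\ref{eq:T}) and let $z:=(z_1,\ldots,z_c)$.

By homogeneity it suffices to consider $A\in X$. For each $\nu$ with
$\theta_\nu(A)>0$ let $\pi_\nu$ be the permutation provided by
Proposition~\ref{prop:bump}(b). Summing over these $\nu$ and using the
equivariance of $M$ and $\Psi$, we get
\[
Y(A)=\sum_\nu\theta_\nu(A)^2\,M(\pi_\nu A_\nu),\qquad
z(A)=\sum_\nu\theta_\nu(A)\,\Psi(\pi_\nu A_\nu).
\]
As $|A-\pi_\nu A_\nu|<\varepsilon_0$, it follows that
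\begin{align}
\|Y(A)-S(A)M(A)\|_1&\leq\eta\,S(A), \label{eq:Y}\\
\Big|z(A)-\Big(\sum_\nu\theta_\nu(A)\Big)\Psi(A)\Big|
&\leq\eta\sum_\nu\theta_\nu(A). \label{eq:z}
\end{align}

Suppose now that $z(A)=0$, and let $v$ be a unit vector in the kernel
of $M(A)$. We claim that
\begin{equation}
\label{eq:flat}
\langle Y(A)v,v\rangle-\kappa\,\tr Y(A)\leq-\eta\,S(A).
\end{equation}
If $S(A)=0$, both sides vanish. Otherwise (\ref{eq:z}) gives
$|\Psi(A)|\leq\eta<\delta$, so that $\tr M(A)\geq\delta$. By
(\ref{eq:Y}) we have $\langle Y(A)v,v\rangle\leq\eta S(A)$ and
$\tr Y(A)\geq(\delta-\eta)S(A)\geq\delta S(A)/2$. Since
$\kappa\delta/2=2\eta$, this proves (\ref{eq:flat}).

Let $C$ be the maximum of $\sum_{i>s}|x_i|^2$ on $X$. From (\ref{eq:T})
and (\ref{eq:flat}) we obtain
\[
\langle T(A)v,v\rangle-\kappa\,\tr T(A)\leq
-\eta\,S(A)+\varepsilon\big(\langle\Gamma(A)v,v\rangle-\kappa\big)
+\varepsilon^2C .
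\]
If $A\in N$, the right hand side is at most
$-\eta S_0+\varepsilon+\varepsilon^2C$. If $A\notin N$, then
(\ref{eq:outside}) gives $M(A)=\Gamma(A)-\lmin(\Gamma(A))I$, whence
$\langle\Gamma(A)v,v\rangle=\lmin(\Gamma(A))<\kappa/2$. In this case
the right hand side is at most $-\varepsilon\kappa/2+\varepsilon^2C$.
Both bounds are independent of $A$, and both are negative for small
$\varepsilon>0$. \epf

\subsection{The masses}

\noindent{\bf Proof of Theorem~\ref{thm:strong}: }
Take the data of Proposition~\ref{prop:circuit}. Put $d_0:=s+q+m$ and
let $d\geq d_0$. Choose an orthogonal basis $u_1,\ldots,u_d$ of $\R^d$
with
\[
|u_i|^{-2}=
\begin{cases}
\varepsilon & \mbox{if } i\leq s,\\
\varepsilon^2 & \mbox{if } s<i\leq s+q,\\
1 & \mbox{if } i>s+q.
\end{cases}
\]
Each of the maps $y_j$ and $z_j$, and each of the maps $\ell_i$ in
Definition~\ref{def:circuit}, is given as a linear combination of
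members of the circuit. Let $\widehat y_j$, $\widehat z_j$ and
$\widehat\ell_i$ be the points of $\R^d$ obtained from these
combinations by replacing every $x_l$ by $u_l$. Consider the following
probability measures.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
 & measure & range\\ \hline
(i) & $\delta_0$ & \\
(ii) & $\frac{3}{2r}\,\delta_{\widehat\ell_i-u_i}
       +\big(1-\frac{3}{2r}\big)\,\delta_{-u_i}$ & $s<i\leq s+q$\\
(iii) & $\delta_{u_{s+q+j}-\widehat y_j}$ & $1\leq j\leq m$\\
(iv) & $\delta_{\widehat z_j}$ & $1\leq j\leq c$\\
(v) & $\delta_{u_i}$ & $d_0<i\leq d$
\end{tabular}
\end{center}

\noindent Since $s=2c$, their number is $1+q+m+c+(d-d_0)=d-c+1$.

Suppose that a surjective affine map $L:\R^d\to W$ defines a weak
equipartition of all of them. We apply Lemma~\ref{lem:gate} to each row
of the table. By (i) the map $L$ is linear. Put
$A:=(L(u_1),\ldots,L(u_s))$. By (ii) we have
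$L(u_i)=\gamma(L(\widehat\ell_i))$, so by induction
\[
L(u_i)=x_i(A)\qquad\mbox{for all } i\leq s+q .
\]
The remaining rows then give $L(u_{s+q+j})=y_j(A)$ for $j\leq m$,
$z_j(A)=0$ for $j\leq c$, and $L(u_i)=0$ for $i>d_0$. In particular
$A\neq 0$, since otherwise $L=0$. Moreover
\[
LL^{\ast}=\sum_{i=1}^d|u_i|^{-2}\,L(u_i)\otimes L(u_i)=T(A).
\]
By Proposition~\ref{prop:circuit} the thickness of the fan is less than
$\kappa$.

So the measures in the table have no common weak equipartition of
thickness at least $\kappa$. Lemma~\ref{lem:smooth} turns them into the
required continuous mass distributions. \epf

\noindent{\bf Proof of Theorem~\ref{thm:main}: }
Regular fans have thickness $1/n$. For $c=n$ and $\kappa=1/n$,
Theorem~\ref{thm:strong} therefore provides $d-n+1$ masses which
contradict $B(d,d-n)$. For $n=1$ the statement $B(d,d-n)$ is the ham
sandwich theorem, and for $n=2$ it is proved in \cite{VZ}. \epf

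\section{Concluding Remarks}

The proof shows why codimension two is exceptional. The constructions
of Sections~\ref{sec:atoms} and \ref{sec:circuits} work equally well
for $r=3$. However, the Sylow subgroup $\mathbb{Z}/3$ of $S_3$ acts
irreducibly on the plane $W$, so Lemma~\ref{lem:sylow} fails. For
$r\geq 4$ every Sylow subgroup preserves a quadratic form which is not
round.

The dimension $d_0$ comes from a compactness argument and we have not
estimated it. In particular, for a given $n\geq 3$,
Theorem~\ref{thm:main} does not decide $B(n+k,k)$ for finitely many
small values of $k$. Theorem~\ref{thm:strong} also shows that the
largest number $m_n(d)$ of masses in $\R^d$ which can always be
equipartitioned by a regular fan of codimension $n\geq 3$ satisfies
$d-m_n(d)\to\infty$, but it gives no rate.

\begin{problem}
For $n\geq 3$, find the least $k$ for which $B(n+k,k)$ is false, and
determine the growth of $m_n(d)$ as $d\to\infty$.
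\end{problem}

\end{document}
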